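\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BF}{\mathbb F}
\newcommand{\BA}{\mathbb A}
\newcommand{\BP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\FF}{\mathscr F}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}

\title[Squares represented by odd-degree binary forms]{A Short Proof That Most Odd-Degree Binary Forms\\ Primitively Represent No Square}
\author{Claude}
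\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an integer $f_0$ such that $|f_0|$ is not a square, and order by height the integral binary forms $F$ of degree $2n+1$ with leading coefficient $f_0$. Swaminathan proved that the proportion of forms for which $y^2=F(x,z)$ has a primitive integer solution is at most $\kappa^{-2}+o(1)$ as $n\to\infty$, where $\kappa$ is the squarefree part of $|f_0|$. We give a short proof of a stronger statement: this proportion tends to $0$ exponentially fast. We also recover his theorem on the Brauer--Manin obstruction. No orbit parametrization or orbit count is quoted. The count that we need is derived from reduction theory and the Tamagawa number of the special orthogonal group.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an integral binary form of odd degree $N=2n+1\geq 3$. A solution of $y^2=F(x,z)$ in a ring is \emph{primitive} if $x$ and $z$ generate the unit ideal, and we call $F$ \emph{soluble} if there is a primitive solution in $\BZ$. Darmon and Granville~\cite{DG} showed that a separable form of degree at least $5$ admits only finitely many such solutions. Swaminathan~\cite{Swa} showed that in large degree there are usually none, in analogy with Bhargava's theorem on rational points of hyperelliptic curves~\cite{Bha}. This paper gives a simpler proof of Swaminathan's theorem, with a better bound.

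\subsection{Main Results}

Throughout, $f_0$ is a fixed integer such that $|f_0|$ is not a square. Let $\kappa>1$ be the squarefree part of $|f_0|$, and let $s$ be the number of primes dividing $2f_0$. Let $\FF_N(f_0)$ be the set of integral forms $F=\sum_{i=0}^N f_ix^{N-i}z^i$ with leading coefficient $f_0$. As in~\cite{Swa}, densities in $\FF_N(f_0)$ refer to the height
\[
H(F)=\max_{1\le i\le N}|f_0^{i-1}f_i|^{2nN/i},
\]
and implied constants may depend on $f_0$.

\begin{theorem}\label{thm-main}
\leavevmode
\begin{enumerate}
\item[(a)] For every $n\ge1$, a positive proportion of the forms in $\FF_{2n+1}(f_0)$ are insoluble.
\item[(b)] The soluble forms in $\FF_{2n+1}(f_0)$ have upper density $O(n^{2s+1}2^{-n})$.
\end{enumerate}
\end{theorem}

To compare this with~\cite{Swa}, put
\[
\mu_{f_0}=\prod_{p\mid\kappa}\Big(\frac1{p^2}+\frac{p-1}{p^{n+1}}\Big)
\qquad\text{and}\qquad
\mu'_{f_0}=\prod_{p\mid\kappa}\Big(1-\frac1{p^{2p+1}}\Big).
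\]
The main theorem there, \cite[Theorem~1]{Swa}, asserts (a) for odd $f_0$ and $n\ge5$. It also bounds the density in (b) by $\mu_{f_0}+o(2^{-n})$ for odd $f_0$, and by $\mu_{f_0}+O(2^{-\varepsilon_1n^{\varepsilon_2}})$ for even $f_0$. Since $\mu_{f_0}\ge\kappa^{-2}$ for every $n$, our bound is smaller than $\mu_{f_0}$ itself once $n$ is large. Theorem~\ref{thm-main} therefore implies all of these assertions. For the same reason, our second result implies \cite[Theorem~2]{Swa}, where the main term is $\mu'_{f_0}-\mu_{f_0}$.

\begin{theorem}\label{thm-hasse}
The forms in $\FF_{2n+1}(f_0)$ that have primitive solutions everywhere locally, but have a Brauer--Manin obstruction to solubility, have lower density at least $\mu'_{f_0}-O(n^{2s+1}2^{-n})$.
\end{theorem}

\subsection{Method of Proof}

We keep the strategy of~\cite{Bha,Swa}. A solution gives an orbit of self-adjoint operators, in the representation studied by Bhargava and Gross~\cite{BG}, and there are fewer such orbits than there are forms. As in~\cite{Swa}, we make $F$ monic and use a prime dividing $\kappa$ to exclude the distinguished orbit.

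The proof in~\cite{Swa} rests on a parametrization of square roots of the inverse different~\cite{Swa2} and on the orbit count of~\cite[\S10]{BG}. It continues with four separate local mass computations, one of which needs the order of an orthogonal group over $\BZ/8\BZ$. It ends with estimates for the number of factors of a polynomial modulo $p$ and a computer calculation. We use none of these. The simplifications are as follows.
\begin{itemize}
\item We ask for integral orbits only at primes $p\nmid 2f_0$, where they come from a subgroup of a cyclic group (Lemma~\ref{lem-construct}). This is a local form of the ideal constructed in~\cite{Sim,Bha,Swa}.
\item Hensel's lemma excludes the distinguished orbit with no maximality hypothesis (Lemma~\ref{lem-trivial}). This removes the term $\mu_{f_0}$. After that, the factor $2^{-n}$ from the real place is the only saving we need, and powers of $n$ can be given away.
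\item The primes dividing $2f_0$ are then handled together, by a crude count of square classes (Lemma~\ref{lem-classes}). The idea that the $p$-adic points of a curve have small image is taken from Poonen--Stoll~\cite{PS}, and our count is an elementary version of Stoll's decomposition into disks and annuli~\cite{Sto}.
\item We prove the required upper bound for the number of orbits directly (Theorem~\ref{thm-count}). We use Bhargava's averaging method with continuous weights (see~\cite[\S3]{Alp}), in adelic language as in~\cite{Poo}. The conditions that force reducibility in the cusp are those of~\cite{BG}. But where the cusp is usually cut into slices~\cite{BG,BSW}, we give a single integrable majorant and apply Fatou's lemma.
\end{itemize}

\section{Algebraic Preliminaries}\label{sec-prelim}

The facts in this section are essentially those of~\cite{BG}. We include the proofs.

\subsection{The Representation}

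Let $W$ be the free $\BZ[1/2]$-module with basis $e_{-n},\dots,e_n$, with the symmetric bilinear form for which $\langle e_i,e_j\rangle$ is $1$ if $i+j=0$ and $0$ otherwise. Its determinant is $(-1)^n$. The group $G=\mathrm{SO}(W)$ acts by $g\cdot T=gTg^{-1}$ on the space $V$ of self-adjoint operators on $W$. The functions
\[
b_{ij}(T)=\langle e_i,Te_j\rangle=b_{ji}(T)\qquad(-n\le i\le j\le n)
\]
are coordinates on $V$, so $V$ has dimension $D=1+2+\dots+N$. Let $B$ be the affine space of monic polynomials $f=t^N+c_1t^{N-1}+\dots+c_N$, and let $\ch\colon V\to B$ be the characteristic polynomial. Write $dT$ and $df$ for the coordinate volume forms on $V$ and $B$.

\begin{lemma}\label{lem-jac}
There is a generator $dg$ of the invariant top-degree forms on $G$ over $\BZ[1/2]$ with the following property. If $v$ is a place of $\BQ$ and $\sigma\colon U\to V(\BQ_v)$ is an analytic section of $\ch$ over an open set of separable polynomials, then the map $(g,f)\mapsto g\cdot\sigma(f)$ pulls $dT$ back to $\pm dg\wedge df$.
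\end{lemma}

\begin{proof}
Start with any generator. The Jacobian at $(g,f)$ is the determinant $J(T)$, at $T=\sigma(f)$, of the sequence
\[
0\longrightarrow\Lie G\xrightarrow{\ Z\mapsto[Z,T]\ }V\xrightarrow{\ d\ch\ }B\longrightarrow0,
\]
which we shall see is exact. Over $R=\BZ[1/2,\sqrt{-1}]$ the module $W$ has an orthonormal basis. In this basis $\Lie G$ and $V$ consist of the skew-symmetric and the symmetric matrices, and $dg$ and $dT$ are the coordinate volume forms up to units of $R$. The eigenlines of $T$ are mutually orthogonal, so after conjugating over an algebraic closure we may take $T=\operatorname{diag}(\lambda_i)$. Then
\[
[E_{ij}-E_{ji},T]=(\lambda_j-\lambda_i)(E_{ij}+E_{ji}).
\]
So the first map is an isomorphism onto the matrices with zero diagonal, of determinant $\pm\prod_{i<j}(\lambda_j-\lambda_i)$. The second map kills these matrices, and has the same Vandermonde determinant on the diagonal ones. Hence $J(T)=\pm u$ for a unit $u\in R^\times$ independent of $T$. Taking $T$ rational shows that $u\in\BZ[1/2]^\times$, and we replace $dg$ by $u\,dg$.
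\end{proof}

All measures below, local and adelic, are those attached to $dT$, $df$ and $dg$.

\subsection{Orbits Attached to Square Classes}\label{sec-orbits}

Let $k$ be a field of characteristic $0$, and let $f\in B(k)$ be separable. Put $K=k[t]/(f)$, and let $\theta\in K$ be the image of $t$. Let $\tau_f(u)$ be the coefficient of $\theta^{2n}$ when $u\in K$ is written in the basis $1,\theta,\dots,\theta^{2n}$. By Euler's formula, $\tau_f(u)=\Tr(u/f'(\theta))$. For $\delta\in K^\times$ put
\[
\langle u,w\rangle_\delta=\tau_f(\delta uw).
\]
The Gram matrix of $\langle\,,\rangle_1$ has zeros above the antidiagonal and ones on it. So $\langle\,,\rangle_\delta$ has determinant $(-1)^n\Nm(\delta)$.

Suppose that $(K,\langle\,,\rangle_\delta)$ is isometric to $W\otimes k$; in particular, $\Nm(\delta)$ is a square. An isometry carries multiplication by $\theta$ to some $T\in V(k)$ with $\ch(T)=f$. We write $\cO(f,\delta)$ for the $G(k)$-orbit of $T$. It is independent of the isometry because $\mathrm O(W)=\pm G$, and it depends only on the class of $\delta$ in $K^\times/K^{\times2}$. The orbit $\cO(f,1)$ is called \emph{distinguished}. The centralizer of $\theta$ in $\operatorname{End}_k(K)$ is $K$, so if $f$ has $r$ irreducible factors, then
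\begin{equation}\label{eq-stab}
\#\Stab_{G(k)}(T)=\#\{\rho\in K:\rho^2=1=\Nm(\rho)\}=2^{r-1}.
\end{equation}

Call $T\in V(\BQ)$ \emph{irreducible} if $\ch(T)$ is irreducible and no $n$-dimensional subspace $M\subset W\otimes\BQ$ satisfies $M+TM\subset M^\perp$.

\begin{lemma}\label{lem-irred}
Suppose that $k=\BQ$, that $f$ is irreducible, and that $\delta$ is not a square. Then every $T\in\cO(f,\delta)$ is irreducible.
\end{lemma}

\begin{proof}
Suppose that $M\subset K$ has dimension $n$ and that $M+\theta M\subset M^\perp$. Since $\dim M^\perp/M=1$, each of the successive conditions $\theta w\in M$, \dots, $\theta^{n-1}w\in M$ on $w\in M$ lowers the dimension by at most one. So some $w\ne0$ satisfies them all. Then $\tau_f(\delta w^2\theta^i)=0$ for $0\le i\le 2n-1$, which forces $\delta w^2\in\BQ^\times$. The norm $(\delta w^2)^N$ of this number is a square and $N$ is odd. Thus $\delta w^2$ is a square, a contradiction.
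\end{proof}

\section{Construction of an Orbit from a Primitive Solution}

\subsection{The Construction}

We keep the notation of \S\ref{sec-orbits}.

\begin{lemma}\label{lem-construct}
Let $\delta=a-b\theta$ with $a,b\in k$, and suppose that $\Nm(\delta)\in k^{\times2}$.
\begin{enumerate}
\item[(a)] The space $(K,\langle\,,\rangle_\delta)$ is isometric to $W\otimes k$.
\item[(b)] If $k=\BQ_p$ with $p$ odd, $f\in B(\BZ_p)$, and $a,b\in\BZ_p$ are coprime, then $\cO(f,\delta)$ meets $V(\BZ_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The span of $1,\theta,\dots,\theta^{n-1}$ is isotropic. So $K$ is the sum of $n$ hyperbolic planes and a line, and the determinant shows that the line represents $1$.

(b) The lattice $R=\BZ_p[\theta]$ has dual $\delta^{-1}R$. The group $\delta^{-1}R/R\simeq R/\delta R$ is cyclic: either $b$ is a unit and $\theta\equiv a/b \pmod{\delta}$, or $\delta$ is a unit. Its order is $p^{2e}$, where $2e=\ord_p\Nm(\delta)$. Hence $L=R+p^e\delta^{-1}R$ is an integral lattice containing $R$ with index $p^e$, and so it is unimodular. It is also stable under $\theta$. For odd $p$, unimodular $\BZ_p$-lattices are classified by their rank and the square class of their determinant~\cite[\S92]{OM}. Therefore $L\simeq W\otimes\BZ_p$.
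\end{proof}

Let $\Sigma(\theta)\subset K^\times/K^{\times2}$ be the set of classes of elements of $k+k\theta$ with norm in $k^{\times2}$. An operator is \emph{soluble over $k$} if it lies in $\cO(f,\delta)$ for some separable $f$ and some $\delta\in\Sigma(\theta)$. Nonzero scalar multiples of soluble operators are soluble, since replacing $\theta$ by $\lambda\theta$ multiplies $\tau_f$ by the square $\lambda^{-2n}$.

To a form $F\in\FF_N(f_0)$ we attach the monic polynomial $f(t)=f_0^{-1}F(t,f_0)$, whose coefficients are $c_i=f_0^{i-1}f_i$. Then
\begin{equation}\label{eq-norm}
\Nm(f_0x-z\theta)=f_0^{2n}F(x,z).
\end{equation}
For irreducible $F$, let $\Sel(F)$ be the set of $\delta\in K^\times/K^{\times2}$ with the following property: for every place $v$, there is a primitive solution $(x,y,z)$ in $\BZ_v$ with $y\neq0$ such that $\delta$ and $f_0x-z\theta$ have the same square class in $K\otimes\BQ_v$. Here $\BZ_\infty=\BR$. This is the fake $2$-Selmer set of~\cite{BS,Swa}. A primitive integer solution has $y\ne0$ because $F$ is irreducible, so it gives an element of $\Sel(F)$.

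\subsection{Excluding the Distinguished Orbit}

\begin{lemma}\label{lem-trivial}
In $\FF_N(f_0)$, the reducible forms have density $0$, and the irreducible forms with $1\in\Sel(F)$ have upper density $O(2^{-n})$.
\end{lemma}

\begin{proof}
Modulo each large prime, a proportion at least $1/(2N)$ of the forms are irreducible. The first claim follows by the Chinese remainder theorem.

Fix a prime $p\mid\kappa$. Suppose that $F(t,1)$ has, modulo $p$, a simple irreducible factor of degree at least $2$. By Hensel's lemma, $F(t,1)$ has an integral root $\alpha$ in an unramified extension of $\BQ_p$, with residue outside $\BF_p$. For coprime $x,z\in\BZ_p$, the element $x-z\alpha$ is a unit. So the homomorphism $\theta\mapsto f_0\alpha$ sends $f_0x-z\theta$ to an element of odd valuation $\ord_pf_0$. Hence $1\notin\Sel(F)$.

The reduction of $F(t,1)$ is equidistributed among the $p^{2n+1}$ polynomials of degree at most $2n$. If it has no factor as above, it equals $c\,h_1h_2^2h_3^3$, where $c\in\BF_p$, the $h_i$ are monic, $h_1\mid t^p-t$, and $2\deg h_2+3\deg h_3\le 2n$. The number of such products is at most
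\[
p\cdot2^p\sum_{2i+3j\le2n}p^{i+j}\le p\cdot 2^{p+1}\sum_{j\ge0}p^{n-j/2}\ll p^n.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

\subsection{Outline}

Part (a) is local. Let $p\mid\kappa$, so that $e=\ord_pf_0$ is odd. Consider the forms $F=p^eF_1$, where $F_1$ is integral and irreducible modulo $p$. They have positive density. They are insoluble, because $\ord_pF(x,z)=e$ for all coprime $x,z$.

Part (b) is a consequence of Lemma~\ref{lem-trivial} and the following theorem.

\begin{theorem}\label{thm-sel}
The irreducible $F\in\FF_N(f_0)$ with $\Sel(F)\ne\varnothing$ have upper density $O(n^{2s+1}2^{-n})$.
\end{theorem}

In Step (A) we bound a weighted count of irreducible orbits by the integral of the weight. In Step (B) we build local weights that detect the soluble orbits and have small integral. Step (C) combines the two. By a \emph{test function} at a place $v$ we mean a nonnegative, continuous, compactly supported function that is locally constant if $v$ is finite.

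\subsection{Step (A): Counting Irreducible Orbits}

Let $A^+\subset G(\BR)$ be the set of diagonal elements $a\colon e_i\mapsto a_ie_i$ with $a_{-i}=a_i^{-1}$ and $1=a_0\le a_1\le\dots\le a_n$. Let
\[
\Delta(a)=\prod_{j=1}^n\prod_{|i|<j}a_ia_j
\]
be the product of the positive roots. We use two classical facts about $[G]=G(\BQ)\backslash G(\BA)$.
\begin{enumerate}
\item[(i)] The volume of $[G]$, which is the Tamagawa number of $G$, equals $2$ \cite[Chapter~IV]{Weil}.
\item[(ii)] There is a compact set $C\subset G(\BA)$ with the following property. A measurable function $h\ge0$ on $[G]$ is integrable if $h(ac)\le\Delta(a)h_0(a)$ for all $a\in A^+$ and $c\in C$, where $h_0$ is integrable on $A^+$ for the measure $\prod_{j=1}^n da_j/a_j$.
\end{enumerate}
Fact (ii) is the theorem of Borel and Harish-Chandra that a Siegel set maps onto $[G]$ (see~\cite[\S8]{Art}). Indeed, a Siegel set lies in some $A^+C$, and Haar measure has density $\Delta(a)^{-1}$ in Iwasawa coordinates.

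Let $\Phi=\prod_v\Phi_v$ be a product of test functions on the spaces $V(\BQ_v)$, where $\Phi_p$ is the indicator function of $V(\BZ_p)$ for almost all $p$. For $X\ge1$ and $g\in G(\BA)$, put
\[
\Phi_X(T)=\Phi_\infty(T_\infty/X)\prod_p\Phi_p(T_p),
\qquad
\Theta_X(g)=\sum_{T\in V(\BQ)\text{ irreducible}}\Phi_X(g^{-1}\cdot T).
\]

\begin{theorem}\label{thm-count}
We have $\displaystyle\limsup_{X\to\infty}X^{-D}\int_{[G]}\Theta_X(g)\,dg\le2\int_{V(\BA)}\Phi(T)\,dT$.
\end{theorem}

\begin{proof}
In this proof, implied constants depend on $n$ and $\Phi$. For fixed $g$, the quantity $X^{-D}\sum_{T\in V(\BQ)}\Phi_X(g^{-1}\cdot T)$ is a finite combination of Riemann sums over cosets of a lattice. It tends to $\int\Phi(g^{-1}\cdot T)\,dT=\int\Phi$. So $\limsup X^{-D}\Theta_X(g)\le\int\Phi$. By (i) and Fatou's lemma, it suffices to show that $\sup_{X\ge1}X^{-D}\Theta_X$ is integrable. The ratios $r_l=a_l/a_{l-1}\ge1$ for $1\le l\le n$ are coordinates on $A^+$, and $(r_1\cdots r_n)^{-1}$ is integrable. By (ii), it therefore suffices to prove that
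\begin{equation}\label{eq-major}
\Theta_X(ac)\ll\frac{X^D\Delta(a)}{r_1\cdots r_n}\qquad(a\in A^+,\ c\in C,\ X\ge1).
\end{equation}

We have $b_{ij}(a^{-1}\cdot T)=a_ia_jb_{ij}(T)$, and $C\cdot\operatorname{supp}\Phi$ is compact. So there are a fixed integer $q\geq1$ and a fixed multiple $Y\ge X$ of $X$ such that every $T$ contributing to $\Theta_X(ac)$ satisfies
\begin{equation}\label{eq-box}
q\,b_{ij}(T)\in\BZ\qquad\text{and}\qquad|q\,b_{ij}(T)|\le Y/(a_ia_j).
\end{equation}
In particular, $b_{ij}(T)\neq0$ implies $a_ia_j\le Y$. We may assume that some irreducible $T$ contributes. Then $b_{ij}(T)\ne0$ for some $i,j\ge1$, as otherwise the span $M$ of $e_1,\dots,e_n$ would satisfy $M+TM\subset M^\perp$. Also, for each $l$ we have $b_{ij}(T)\ne0$ for some $i\ge1-l$ and $j\ge l$, as otherwise $T$ would preserve the span of $e_l,\dots,e_n$. Since $a_i$ is nondecreasing in $i$, it follows that
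\begin{equation}\label{eq-cusp}
a_1^2\le Y\qquad\text{and}\qquad r_l\le Y\quad(1\le l\le n).
\end{equation}

We now count all the points of the box~\eqref{eq-box}. Using $\prod_{i\le j}a_ia_j=1$, and then $a_ia_j\le1$ for $i+j\le0$, we get
\[
\Theta_X(ac)\ll\prod_{i\le j}\max\Big(1,\frac Y{a_ia_j}\Big)
=Y^D\prod_{i\le j}\max\Big(1,\frac{a_ia_j}Y\Big)
=Y^D\Delta(a)\prod_{j=1}^n\frac{\max(1,a_j^2/Y)}{\prod_{|i|<j}\min(a_ia_j,Y)}.
\]
Apply~\eqref{eq-cusp} to the $j$th fraction. Its numerator is at most $(a_j/a_1)^2$. In its denominator, the factor with $i=0$ is at least $r_j$, and for $2\le l\le j$ the two factors with $i=\pm(l-1)$ are each at least $r_l$. So the denominator is at least $r_j(r_2\cdots r_j)^2=r_j(a_j/a_1)^2$. The fraction is thus at most $1/r_j$, which proves~\eqref{eq-major}.
\end{proof}

\subsection{Step (B): Bounding the Local Masses}

Fix a place $v$, and let $k=\BQ_v$. Let $f\in B(k)$ be separable, with $K$ and $\theta$ as in \S\ref{sec-orbits}. Put $m_\infty=N+2$ and $m_p=8p^3N^2$.

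\begin{lemma}\label{lem-classes}
We have $\#\Sigma(\theta)\le m_v$.
\end{lemma}

\begin{proof}
Since $N$ is odd, a constant with square norm is a square, and an element $b(t-\theta)$ with square norm has the class of $\Nm(t-\theta)\cdot(t-\theta)$. So it suffices to show that the invertible elements $t-\theta$ with $t\in k$ lie in fewer than $m_v$ square classes. For $k=\BR$ there are at most $N+1$ classes, one for each interval cut out by the real roots of $f$.

Let $k=\BQ_p$. Write $K=\prod_jK_j$ as a product of at most $N$ fields, with $\theta=(\theta_j)$, and extend $\ord_p$ and $|\cdot|$ to each $K_j$. Every element of $K_j$ that is congruent to $1$ modulo $p^3$ is a square. Let $t_j\in\BQ_p$ be a point nearest to $\theta_j$. Given $t$, write $t=c+u$, where $c$ is one of the $t_j$ nearest to $t$. Then for every $j$,
\begin{equation}\label{eq-near}
|u|\le|t-t_j|\le\max(|t-\theta_j|,|t_j-\theta_j|)=|t-\theta_j|.
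\end{equation}
Fix $c$, put $d_j=\ord_p(c-\theta_j)\in\BQ\cup\{\infty\}$, and suppose that $u\neq0$.

If $\ord_pu$ is at distance at least $3$ from every $d_j$, then each $t-\theta_j=u+(c-\theta_j)$ has the square class of its larger summand. The class of $t-\theta$ is then determined by the class of $u$ in $\BQ_p^\times/\BQ_p^{\times2}$ and by the position of $\ord_pu$ among the $d_j$. This gives at most $8(N+1)$ classes.

At most $6N$ values of $\ord_pu$ remain. By~\eqref{eq-near}, multiplying $u$ by an element of $1+p^3\BZ_p$ does not change the class of $t-\theta$. So each of these values gives at most $p^3$ classes.

Allowing $u=0$ and all choices of $c$, we find at most $N(8(N+1)+6Np^3+1)<m_p$ classes.
\end{proof}

\begin{lemma}\label{lem-sections}
There are an open neighborhood $U$ of $f$, consisting of separable polynomials, and at most $m_v$ analytic sections $\sigma\colon U\to V(k)$ of $\ch$, such that every soluble $T$ with $\ch(T)\in U$ is $G(k)$-conjugate to some $\sigma(\ch(T))$.
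\end{lemma}

\begin{proof}
We first show that $\Sigma(\eta)\subset\Sigma(\theta)$ for all $\eta\in K$ near $\theta$. The square classes in $K^\times$ are open and finite in number. So it suffices to show that if $\eta_i\to\theta$, and if elements $a_i-b_i\eta_i$ all lie in one class $\delta$ of square norm, then $\delta\in\Sigma(\theta)$. After scaling by squares and passing to a subsequence, we have $(a_i,b_i)\to(a,b)\ne(0,0)$. If $a-b\theta$ is invertible, it lies in $\delta$. If not, it vanishes in exactly one factor of $K$, and that factor is $k$. Choose $a_i'\in k$ so that $a_i'-b_i\theta$ and $a_i-b_i\eta_i$ agree in this factor. Then $a_i'\to a$, so in every other factor the two elements have the same nonzero limit. Hence $a_i'-b_i\theta$ lies in $\delta$ for large $i$.

The characteristic polynomial map $K\to B(k)$ has a nonzero Vandermonde Jacobian at $\theta$. So it has an analytic local inverse $h\mapsto\theta_h$, and $t\mapsto\theta_h$ identifies $k[t]/(h)$ with $K$. By Euler's formula, $\tau_h(u)=\tau_f\big(uf'(\theta)/h'(\theta_h)\big)$. Take $U$ so small that for all $h\in U$, the element $f'(\theta)/h'(\theta_h)$ is a square and $\Sigma(\theta_h)\subset\Sigma(\theta)$. A soluble operator with characteristic polynomial $h\in U$ is then isometric to multiplication by $\theta_h$ on $K$, with the form $\tau_f(\delta uw)$ for some $\delta\in\Sigma(\theta)$. For each such $\delta$, fix an isometry $\iota$ from this space to $W\otimes k$, and put $\sigma(h)=\iota\,\theta_h\,\iota^{-1}$. By Lemma~\ref{lem-classes}, there are at most $m_v$ of these sections.
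\end{proof}

\begin{proposition}\label{prop-test}
Let $\psi$ be a test function on $B(k)$ whose support consists of separable polynomials. There is a test function $\Phi_v$ on $V(k)$ such that
\[
\int_{G(k)}\Phi_v(g^{-1}\cdot T)\,dg\ge\psi(\ch(T))\quad\text{for every soluble }T\in V(k),
\]
and such that $\int\Phi_v\le m_v\int\psi$ if $v$ is finite, and $\int\Phi_v\le2^{-n}m_v\int\psi$ if $v=\infty$.
\end{proposition}

\begin{proof}
By a partition of unity, we may assume that $\psi$ is supported in a set $U$ as in Lemma~\ref{lem-sections}. Fix a test function $\phi$ on $G(k)$ with integral $1$, and put
\[
\Phi_v(T)=\sum_\sigma\ \sum_{(g,h)\,:\,g\cdot\sigma(h)=T}\phi(g)\psi(h).
\]
By Lemma~\ref{lem-jac}, each map $(g,h)\mapsto g\cdot\sigma(h)$ is locally a measure-preserving homeomorphism. So $\Phi_v$ is a test function, and $\int\Phi_v\le m_v\int\psi$.

To bound the integral over the orbit of a soluble $T$ with $\ch(T)=h\in U$, we may take $T=\sigma(h)$. Then $\Phi_v(g\cdot T)\ge\psi(h)\sum_{\rho\in\Stab(T)}\phi(g\rho)$. As $G(k)$ is unimodular, the integral is at least $\#\Stab(T)\cdot\psi(h)$. This settles the finite places. A real polynomial of degree $2n+1$ has at least $n+1$ irreducible factors. So for $v=\infty$ we have $\#\Stab(T)\ge2^n$ by~\eqref{eq-stab}, and we may divide $\Phi_v$ by $2^n$.
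\end{proof}

\subsection{Step (C): Completing the Proof}

Let $S$ consist of $\infty$ and the primes dividing $2f_0$. We identify each form $F$ with its monic polynomial $f$. Let $E$ be the set of irreducible forms for which $\Sel(F)$ contains a class $\delta\ne1$. By Lemma~\ref{lem-trivial}, it suffices to bound the upper density of $E$.

Take such $F$ and $\delta$. By~\eqref{eq-norm} and Lemma~\ref{lem-construct}(a), the space $(K,\langle\,,\rangle_\delta)$ is isometric to $W$ over every $\BQ_v$, and hence over $\BQ$ by the Hasse--Minkowski theorem. Choose $T_f\in\cO(f,\delta)$. This operator is irreducible by Lemma~\ref{lem-irred}, and its stabilizer in $G(\BQ)$ is trivial by~\eqref{eq-stab}. It is soluble over every $\BQ_v$. For $p\notin S$, its $G(\BQ_p)$-orbit meets $V(\BZ_p)$ by Lemma~\ref{lem-construct}(b).

For $v\in S$, define $\Omega_v\subset B(\BQ_v)$ by the conditions $|c_i|<1$ if $v=\infty$, and $c_i\in f_0^{i-1}\BZ_p$ if $v=p$. Put $\nu=\prod_{v\in S}\Vol(\Omega_v)$. The forms of height less than $X^{2nN}$ make up the set
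\[
\Lambda_X=\{f: c_i\in f_0^{i-1}\BZ\text{ and }|c_i|<X^i\text{ for all }i\},
\]
and $\#\Lambda_X\sim\nu X^D$. Let $\varepsilon>0$. The inseparable polynomials form a closed set of measure zero. So we can choose test functions $\psi_v\le1$, supported on the separable polynomials in $\Omega_v$, with $\prod_{v\in S}\int\psi_v\ge(1-\varepsilon)\nu$. Put
\[
\psi_X(f)=\psi_\infty\big(X^{-N}f(Xt)\big)\prod_{p\mid 2f_0}\psi_p(f).
\]
By Riemann sums, $\sum_{f\in\Lambda_X}\psi_X(f)\sim X^D\prod_{v\in S}\int\psi_v$. Therefore
\begin{equation}\label{eq-smooth}
\#(E\cap\Lambda_X)\le\sum_{f\in E}\psi_X(f)+(\varepsilon+o(1))\,\nu X^D.
\end{equation}

For $v\in S$, let $\Phi_v$ be the function attached to $\psi_v$ by Proposition~\ref{prop-test}. For $p\notin S$, let $\Phi_p$ be the indicator function of $V(\BZ_p)$. The orbits of the $T_f$ are distinct and have trivial stabilizers, and $T_f/X$ is soluble over $\BR$. Unfolding the integral gives
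\[
\int_{[G]}\Theta_X(g)\,dg\ \ge\ \sum_{f\in E}\int_{G(\BA)}\Phi_X(g^{-1}\cdot T_f)\,dg\ \ge\ \sum_{f\in E}\psi_X(f)\prod_{p\notin S}\Vol(G(\BZ_p)).
\]
For odd $p$ the group $G$ is smooth over $\BZ_p$, so $\Vol(G(\BZ_p))=p^{-\dim G}\#G(\BF_p)=\prod_{i=1}^n(1-p^{-2i})$. The product over $p\notin S$ is thus at least $\prod_{i\ge1}\zeta(2i)^{-1}>1/2$. Theorem~\ref{thm-count} now yields
\[
\limsup_{X\to\infty}X^{-D}\sum_{f\in E}\psi_X(f)\le4\int\Phi\le4\nu\cdot2^{-n}\prod_{v\in S}m_v.
\]
Insert this in~\eqref{eq-smooth} and let $\varepsilon\to0$. The upper density of $E$ is at most
\[
2^{2-n}(N+2)\prod_{p\mid2f_0}8p^3N^2=O(n^{2s+1}2^{-n}).
\]
This proves Theorem~\ref{thm-sel}, and with it Theorem~\ref{thm-main}.\qed

\section{The Brauer--Manin Obstruction and the Proof of Theorem~\ref{thm-hasse}}

Let $F$ be irreducible, and let $Z$ be the smooth surface over $\BQ$ given by $y^2=F(x,z)$ and $(x,z)\ne(0,0)$. As in~\cite[\S5.1]{Swa}, there is a \emph{Brauer--Manin obstruction} if no family $(P_v)$ of primitive solutions in the rings $\BZ_v$ is orthogonal to $\Br Z$. The two lemmas below correspond to those of~\cite[\S5.3]{Swa}. We prove the first directly from class field theory, and the second by the argument given there.

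\begin{lemma}\label{lem-brauer}
If $\Sel(F)=\varnothing$, then there is a Brauer--Manin obstruction.
\end{lemma}

\begin{proof}
Over $K$, write $F=\ell Q$ with $\ell=f_0x-z\theta$. The functions $\ell$ and $Q$ have no common zero on $Z_K$, and their product is $y^2$. So the double covers defined by $\sqrt\ell$ over $\ell\ne0$ and by $\sqrt Q$ over $Q\ne0$ glue to a class $\xi\in H^1(Z_K,\mu_2)$.

Suppose that $(P_v)$ is orthogonal to $\Br Z$. The square classes $\xi(P_v)$ in the algebras $K\otimes\BQ_v$ are unramified for almost all $v$, so they are represented by an idele of $K$. Pairing with $\operatorname{cores}_{K/\BQ}(\alpha\cup\xi)\in\Br Z$ shows that the product of the Hilbert symbols of this idele with any $\alpha\in K^\times$ is $1$. By class field theory, an idele with this property lies in $K^\times\BA_K^{\times2}$. So some $\delta\in K^\times$ has class $\xi(P_v)$ for every $v$. As $\xi$ is locally constant on $Z(\BQ_v)$, we may move each $P_v$ to a nearby primitive solution with $y\ne0$. Then $\xi(P_v)$ is the class of $\ell(P_v)$, and so $\delta\in\Sel(F)$.
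\end{proof}

\begin{lemma}\label{lem-local}
For $n\ge\kappa$, the forms in $\FF_N(f_0)$ with a primitive solution in every $\BZ_v$ have lower density at least $\mu'_{f_0}$.
\end{lemma}

\begin{proof}
Write $f_0=m^2d$ with $d=\pm\kappa$. Then $F(d,0)=m^2d^{N+1}$ is a square, which settles every place not dividing $\kappa$. Let $p\mid\kappa$. If $F$ takes a unit value $u=F(x,z)$ on $\BZ_p^2$, then $F(ux,uz)=u^{N+1}$ is a square. If $F$ has a simple zero on $\BP^1(\BF_p)$, then Hensel's lemma gives a primitive solution with $y=0$. In the remaining case, $F$ is divisible modulo $p$ by $(x^pz-xz^p)^2$. This accounts for $p^{N-2p-1}$ of the $p^N$ possible reductions. The Chinese remainder theorem finishes the proof.
\end{proof}

From the forms in Lemma~\ref{lem-local}, discard those that are reducible or have $\Sel(F)\ne\varnothing$. By Lemma~\ref{lem-trivial} and Theorem~\ref{thm-sel}, the discarded forms have upper density $O(n^{2s+1}2^{-n})$. All the others have a Brauer--Manin obstruction by Lemma~\ref{lem-brauer}. This proves Theorem~\ref{thm-hasse}.\qed

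\end{document}
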